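\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{The extended Lee-Yang theorem by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinclair and Srivastava showed that, for the ferromagnetic Ising model on a connected graph, every zero of the derivative of the partition function lies strictly inside the unit circle. We give a short proof whose only outside ingredient is the maximum modulus principle. In particular, we do not assume the Lee-Yang theorem, which comes out along the way. The proof covers the weighted multivariate form of the result, and it replaces non-vanishing by an explicit lower bound that is attained by stars of even order.
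\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G=(V,E)$ be a graph on $n\ge1$ vertices. A configuration of the \emph{ferromagnetic Ising model} on $G$ is described by the set $S\subseteq V$ of vertices with spin $+$. Its weight is $\beta^{d(S)}\lambda^{|S|}$, where $d(S)$ counts the edges with exactly one end in $S$, the number $\beta\in(0,1)$ is the \emph{edge potential}, and $\lambda$ is the \emph{vertex activity}. The weights add up to the \emph{partition function}
\[
  Z_I(G,\beta,\lambda):=\sum_{S\subseteq V}\beta^{d(S)}\lambda^{|S|}.
\]
The weighted average of $|S|$, known as the \emph{mean magnetization}, equals $\D Z_I/Z_I$, where $\D:=\lambda\frac{\partial}{\partial\lambda}$.

Sinclair and Srivastava~\cite{SinSri} proved that this average is \#P-hard to compute, by recovering $Z_I$ from it through rational interpolation. The recovery requires the fraction to be in lowest terms. Lee and Yang~\cite{LY} had placed all the zeros of $Z_I$ on the unit circle, so the issue is the following.

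\smallskip\noindent
\textbf{Question:} \emph{Can $\D Z_I$ vanish on the unit circle?}

\smallskip\noindent
The main theorem of~\cite{SinSri} says that for connected graphs it cannot.

\begin{theorem}[{\cite[Theorem 1.1]{SinSri}}]\label{thm:main}
If $G$ is connected and $0<\beta<1$, then $\D Z_I(G,\beta,\lambda)\neq0$ for every complex $\lambda$ with $|\lambda|\ge1$.
\end{theorem}

\subsection{Contributions}

We prove Theorem~\ref{thm:main} from first principles, in the following stronger form.

\begin{theorem}\label{thm:bound}
If $G$ is a connected graph on $n$ vertices, $0<\beta<1$ and $|\lambda|\ge1$, then
\[
  |\D Z_I(G,\beta,\lambda)|\ \ge\ n(1-\beta)^{n-1}|\lambda|^n .
\]
\end{theorem}

\begin{remark}
For the star on $n$ vertices, $Z_I=(1+\beta\lambda)^{n-1}+\lambda(\beta+\lambda)^{n-1}$. When $n$ is even, this gives $\D Z_I=n(1-\beta)^{n-1}$ at $\lambda=-1$, so the bound is attained.
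\end{remark}

The same argument gives the weighted multivariate version~\cite[Theorem 3.2]{SinSri}, now with arbitrary non-negative real weights; see Theorem~\ref{thm:general}.

The idea is as follows. After flipping all spins, $\D Z_I/n$ becomes the average, over $v\in V$, of the partition function with $v$ pinned to spin $-$. In the open unit polydisc, each of these $n$ pinned values is closer to the full partition function than to $0$. They therefore lie in an open half-plane that misses $0$, and so does their average. By itself this says nothing on the boundary, which is where the difficulty of Theorem~\ref{thm:main} lies. However, the argument survives a change in the weights of the two constant configurations, and such a change shifts all the pinned values by the same amount. Hence the average misses a whole disc around $0$, and this conclusion does pass to the boundary.

\subsection{Related Work}

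The proof in~\cite{SinSri} builds $G$ by attaching and merging vertices, and carries a system of integer weights through the induction. It relies on the multivariate Lee-Yang theorem and on a correlation inequality of Newman~\cite{Newman}.

The simplest earlier proof that we know is due to Srivastava and Szegedy~\cite{SriSze}. It takes as given the boundary form of the multivariate Lee-Yang theorem for connected graphs. It then uses the Gauss-Lucas theorem to reduce to a double zero, and a Taylor expansion with error terms to move that zero into the forbidden region. Watanabe~\cite[Lemma 2.14]{Watanabe} has recently analyzed the partial derivatives at a zero in a similar way, using the Lee-Yang theorem and the implicit function theorem. The simplicity of the zeros of $Z_I$ also follows from older results of Nishimori and Griffiths~\cite{NG}, as recorded in~\cite[Proposition 1]{HJN}.

Our proof needs neither the Gauss-Lucas theorem nor any local analysis at a zero. Its two lemmas amount to a short proof of the Lee-Yang theorem, in the boundary form that~\cite{SinSri,SriSze} assume. Everything after that is a single averaging step.

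Several ingredients are borrowed. Lemma~\ref{lem:pin} is the maximum principle step of Ruelle~\cite[proofs of Theorem 3 and Proposition 5]{Ruelle}, who also notes that its hypothesis is stable under perturbation; see Beauzamy~\cite{Beauzamy} for the link with inner functions. Induction by deleting a vertex goes back to Lee and Yang, and Lemma~\ref{lem:lower} is a quantitative form of the non-vanishing statements in~\cite[Lemma 3.6]{SinSri} and~\cite[Lemma 2.5]{Watanabe}. The latter runs the same induction over components, with the Lee-Yang theorem as an input. For the unperturbed partition function, the half-plane inequality~\eqref{eq:half} below is a form of Newman's inequality. Finally, subtracting a term smaller than the minimum modulus is a familiar device in the study of polynomials in one variable; see Aziz and Dawood~\cite{AD}. What we believe to be new is the use of this device on all the pinned partition functions at once, and the resulting bound on the derivative.

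\section{Preliminaries}

\subsection{The model}

Graphs may have parallel edges and self-loops. We give each vertex $v$ its own complex activity $z_v$, write $z^S:=\prod_{v\in S}z_v$, and set
\[
  Z^G(z):=\sum_{S\subseteq V}\beta^{d(S)}z^S .
\]
We omit the superscript $G$ when only one graph is involved.

\begin{definition}
A polynomial $P(z)=\sum_{S\subseteq V}c_Sz^S$ is \emph{flip-symmetric} if $c_{V\setminus S}=\overline{c_S}$ for every $S$. For $v\in V$, its \emph{pinning} at $v$ is the polynomial
\[
  P_v(z):=\sum_{S\not\ni v}c_Sz^S
\]
obtained by setting $z_v=0$.
\end{definition}

Since $d(V\setminus S)=d(S)$, the partition function $Z$ is flip-symmetric.

\subsection{The maximum principle}

The \emph{closed polydisc}, the \emph{open polydisc} and the \emph{torus} consist of the points $z\in\mathbb{C}^V$ whose coordinates all satisfy $|z_v|\le1$, $|z_v|<1$ and $|z_v|=1$, respectively. Suppose that $F$ is a ratio of polynomials whose denominator has no zero in the closed polydisc. Then the maximum of $|F|$ over the closed polydisc is attained on the torus. Indeed, the maximum modulus principle in one variable lets us move the coordinates to the unit circle, one at a time, without decreasing $|F|$.

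\section{An extended Lee-Yang theorem}

We prove the following multivariate statement.

\begin{theorem}\label{thm:general}
Let $G$ be a connected graph on $n$ vertices, let $0<\beta<1$, and let $(w_v)_{v\in V}$ be non-negative reals with sum $1$. If $|z_v|\ge1$ for all $v$, then
\[
  \Bigl|\sum_{v\in V}w_v\,z_v\frac{\partial Z}{\partial z_v}(z)\Bigr|\ \ge\ (1-\beta)^{n-1}\,|z^V| .
\]
\end{theorem}

Taking $w_v=1/n$ and $z_v=\lambda$ gives Theorem~\ref{thm:bound}, and hence Theorem~\ref{thm:main}. The weighted statement~\cite[Theorem 3.2]{SinSri} concerns the polynomial $Z\bigl((t_v^{k_v})_{v\in V}\bigr)$ for certain positive integers $k_v$. It asserts that the image of this polynomial under $\sum_v t_v\,\partial/\partial t_v$ is non-zero when all $|t_v|\ge1$. By the chain rule, this follows on taking $z_v=t_v^{k_v}$ and $w_v=k_v/\sum_uk_u$.

The proof of Theorem~\ref{thm:general} uses two lemmas.

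\begin{lemma}[Pinning]\label{lem:pin}
Let $P$ be flip-symmetric, and suppose that $P_v$ has no zero in the closed polydisc. Then $|P-P_v|\le|z_v|\,|P_v|$ throughout the closed polydisc.
\end{lemma}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $G$ be a connected graph on $n$ vertices, and let $0<\beta<1$. Then for every vertex $v$ we have $|Z_v|\ge(1-\beta)^{n-1}$ throughout the closed polydisc.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $1/z:=(1/z_u)_{u\in V}$. Replacing each $S$ by its complement gives
\[
  z_v\frac{\partial Z}{\partial z_v}(z)=\sum_{S\ni v}\beta^{d(S)}z^S=z^V\,Z_v(1/z).
\]
So it suffices to show that $|\sum_v w_vZ_v(x)|\ge(1-\beta)^{n-1}$ for every $x$ in the closed polydisc. By continuity, we may take $x$ in the open polydisc.

Fix such an $x$, put $a:=\sum_v w_vZ_v(x)$, and suppose that $|a|<(1-\beta)^{n-1}$. The polynomial
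\[
  P(z):=Z(z)-a-\bar a\,z^V
\]
is flip-symmetric. By Lemma~\ref{lem:lower}, none of its pinnings $P_v=Z_v-a$ vanishes in the closed polydisc. Since $|x_v|<1$, Lemma~\ref{lem:pin} gives $|P(x)-P_v(x)|<|P_v(x)|$ for every $v$. Squaring, we obtain
\begin{equation}\label{eq:half}
  |P(x)|^2<2\,\Re\bigl(\overline{P(x)}\,P_v(x)\bigr).
\end{equation}
But $\sum_v w_vP_v(x)=a-a=0$. Averaging~\eqref{eq:half} with the weights $w_v$ therefore gives $|P(x)|^2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Write $P-P_v=z_vQ$, where $Q$ is a polynomial. On the torus we have $\overline{z_u}=1/z_u$ for all $u$, so flip symmetry gives
\[
  z^V\,\overline{P_v(z)}=\sum_{S\not\ni v}c_{V\setminus S}\,z^{V\setminus S}=z_vQ(z).
\]
Thus $|Q/P_v|=1$ on the torus. By the maximum principle, $|Q/P_v|\le1$ on the closed polydisc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
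We use induction on $n$. If $n=1$, then $Z_v=1$. Now let $n>1$, and let $z$ lie in the closed polydisc. For $u\ne v$, put $y_u:=\beta^{m(u)}z_u$, where $m(u)$ is the number of edges joining $u$ to $v$. The edges leaving a set $S\not\ni v$ are those that leave it in $G-v$, together with $m(u)$ edges for each $u\in S$. Hence
\[
  Z^G_v(z)=Z^{G-v}(y)=\prod_H Z^H(y),
\]
where $H$ ranges over the components of $G-v$. As $G$ is connected, each $H$ contains a neighbor $u$ of $v$, and this neighbor has $|y_u|\le\beta$. By the induction hypothesis, $|Z^H_u|\ge(1-\beta)^{|V(H)|-1}>0$ on the closed polydisc. So Lemma~\ref{lem:pin} applies to $Z^H$ at $u$, and the triangle inequality gives
\[
  |Z^H(y)|\ \ge\ (1-|y_u|)\,|Z^H_u(y)|\ \ge\ (1-\beta)^{|V(H)|}.
\]
The components have $n-1$ vertices in total, so multiplying these bounds completes the induction.
\end{proof}

\section{Coprimality and the hardness of computing averages}

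The two lemmas also yield the circle theorem, so the algebraic fact needed for interpolation requires no further input.

\begin{corollary}\label{cor:coprime}
If $G$ is connected and $0<\beta<1$, then all the zeros of $Z_I(G,\beta,\lambda)$ lie on the unit circle, and $Z_I$ and $\D Z_I$ are coprime.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:pin} and~\ref{lem:lower} give $|Z(z)|\ge(1-|z_v|)(1-\beta)^{n-1}$ on the closed polydisc, for every $v$. So $Z_I$ has no zero with $|\lambda|<1$. Since $Z_I(G,\beta,\lambda)=\lambda^nZ_I(G,\beta,1/\lambda)$, it has none with $|\lambda|>1$ either. On the circle, $\D Z_I\neq0$ by Theorem~\ref{thm:bound}.
\end{proof}

The \#P-hardness reductions for the mean magnetization and the susceptibility~\cite[Section 4 and Appendix C]{SinSri} use the location of the zeros only through this coprimality. They apply without change, and we do not repeat them.

\section{Future Work}

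The examples that attain Theorem~\ref{thm:bound} have even order and a vertex of degree $n-1$. We do not know the best constant for graphs of odd order, or for large graphs of bounded degree. It would also be interesting to find other spin systems in which a single perturbation shifts all the pinned partition functions together and keeps them in a half-plane.

\begin{thebibliography}{10}

\bibitem{AD}
{\sc Aziz, A., and Dawood, Q.~M.}
Inequalities for a polynomial and its derivative.
{\em J. Approx. Theory 54} (1988), 306--313.

\bibitem{Beauzamy}
{\sc Beauzamy, B.}
On complex Lee and Yang polynomials.
{\em Commun. Math. Phys. 182} (1996), 177--184.

\bibitem{HJN}
{\sc Hou, Q., Jiang, J., and Newman, C.~M.}
Motion of Lee-Yang zeros.
arXiv:2208.00917, 2022.

\bibitem{LY}
{\sc Lee, T.~D., and Yang, C.~N.}
Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model.
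{\em Phys. Rev. 87} (1952), 410--419.

\bibitem{Newman}
{\sc Newman, C.~M.}
Zeros of the partition function for generalized Ising systems.
{\em Commun. Pure Appl. Math. 27} (1974), 143--159.

\bibitem{NG}
{\sc Nishimori, H., and Griffiths, R.~B.}
Structure and motion of the Lee-Yang zeros.
{\em J. Math. Phys. 24} (1983), 2637--2647.

\bibitem{Ruelle}
{\sc Ruelle, D.}
Characterization of Lee-Yang polynomials.
{\em Ann. Math. 171} (2010), 589--603. Numbering follows arXiv:0811.1327.

\bibitem{SinSri}
{\sc Sinclair, A., and Srivastava, P.}
Lee-Yang theorems and the complexity of computing averages.
{\em Commun. Math. Phys. 329} (2014), 827--858. Numbering follows arXiv:1211.2376.

\bibitem{SriSze}
{\sc Srivastava, P., and Szegedy, M.}
A simplified proof of a Lee-Yang type theorem.
arXiv:1407.5991, 2014.

\bibitem{Watanabe}
{\sc Watanabe, Y.}
A covering conjecture for the first Lee-Yang zero of the ferromagnetic Ising model.
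arXiv:2612.02542, 2026.

\end{thebibliography}
\end{document}
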